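\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Is the Wormhole or the Gravastar Favored? A Scheme Independent Answer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the total one loop Zero Point Energies (ZPE) of a wormhole and a gravastar of the same mass $M$. Both depart from the Schwarzschild geometry inside a smooth layer of proper size $\epsilon\ll 2MG$. All modes are summed and the error of the W.K.B. expansion is controlled. If the layers have different sizes, the renormalization scale can reverse the ordering. If they have the same size and redshift profile, we show that for a massless channel of spin $s$ the wormhole ZPE minus the gravastar ZPE is $c_{s}(\kappa/2\pi)\ln(2MG/\epsilon)+O(\kappa)$, where $\kappa$ is the inner surface gravity and $c_{0}=17/120$, $c_{1}=-13/120$, $c_{2}=-643/120$. These numbers depend neither on the scheme nor on the profile. At large mass, photons and axial gravitons thus favor the wormhole, and a minimally coupled scalar favors the gravastar. The truncated graviton operator used in earlier work gives a squared logarithm with coefficient $61/128$. We also obtain an exact inequality valid for every mass.
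\end{abstract}
\maketitle

\section{Introduction}

A distant observer who measures a Schwarzschild field of mass $M$ cannot conclude that there is a horizon at $r_{t}=2MG$. Just outside that radius the geometry may open into a second asymptotic region, forming a wormhole~\cite{DS}. It may also close on a de Sitter core, forming the gravastar of Mazur and Mottola~\cite{MM,MM2}. Since the ADM mass does not separate the two, Garattini~\cite{G} proposed to order them by the sign of
\begin{equation}
\Delta E=E^{W}-E^{GS},
\end{equation}
the difference of their one loop Zero Point Energies (ZPE). He evaluated two energy densities at leading W.K.B. order, one at a brick wall radius $r_{b}$ and one at the gravastar radius $r_{0}$. For a particular renormalization point he found the wormhole favored when $1<r_{0}/r_{b}<1.26$, with a tie at $r_{0}=r_{b}$. Other renormalization points give other answers.

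Similar local estimates were applied to topology change by DeBenedictis et al.~\cite{DGL} and by Garattini and Lobo~\cite{GL}. Khusnutdinov and Sushkov~\cite{KS} obtained a total vacuum energy, for a wormhole without redshift. More recently, Jiang and Jiang~\cite{JJ} computed numerically the stress tensor at the throat of a zero-tidal wormhole. Arrechea et al.~\cite{ABOPT} did so for a thin shell approaching its Schwarzschild radius, where the stress tensor diverges on the shell. For black holes, logarithmic terms in the free energy are known to follow from the heat kernel on cones~\cite{F1,F2,Sol}, and Sen~\cite{Sen} has stressed that logarithmic corrections are fixed by the massless fields alone. We will see that a term of this kind decides the present problem. To our knowledge, the total difference $\Delta E$ has not been computed before.

We write both metrics in terms of the proper radial distance $x$,
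\begin{equation}
ds^{2}=-N^{2}(x)dt^{2}+dx^{2}+r^{2}(x)\left(d\vartheta^{2}+\sin^{2}\vartheta\,d\varphi^{2}\right).
\end{equation}
Let $r_{S}(x)$ be the areal radius of the Schwarzschild metric at proper distance $|x|$ from $r_{t}$. For $x\geq\epsilon$ both objects have $r=r_{S}$ and $N=\sqrt{1-r_{t}/r}$. For $x\leq-\epsilon$ we take
\begin{equation}
\begin{array}{lll}
\text{wormhole:} & r=r_{S}(x), & N=\sigma\sqrt{1-r_{t}/r},\\[1mm]
\text{gravastar:}\quad & r=r_{t}\cos(x/r_{t}),\quad & N=\frac{\sigma}{2}\sqrt{1-r^{2}/r_{t}^{2}}.
\end{array}
\label{cores}
\end{equation}
Here $\sigma>0$ is fixed, and both inner regions have surface gravity $\kappa=\sigma/(2r_{t})$. The value $\sigma=1$ gives the symmetric wormhole and the gravastar of Ref.~\cite{MM2}, while $\sigma=2$ gives the core of Ref.~\cite{G}.

A sharp wall has infinite ZPE, so we join the two sides by a smooth layer. With $\xi=x/\epsilon$, we assume for $|\xi|\leq2$
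\begin{equation}
N=\kappa\epsilon\left[n(\xi)+O(\epsilon^{2}/r_{t}^{2})\right],\qquad r=r_{t}\left[1+O(\epsilon^{2}/r_{t}^{2})\right],
\label{layer}
\end{equation}
with the same estimates for every $\xi$-derivative. The \textit{profile} $n$ is any smooth positive function equal to $|\xi|$ for $\xi\leq-1$ and to $\xi/\sigma$ for $\xi\geq1$. The error terms are arbitrary and may differ between the two objects.

Our main result concerns layers with the same $\epsilon$ and $n$, which is the analogue of the tie in Ref.~\cite{G}. Let $\mu$ be the renormalization scale and let $r_{t}/\epsilon\rightarrow\infty$ with $\mu\epsilon$ fixed. For a minimally coupled massless scalar ($s=0$), each photon polarization ($s=1$) and the axial graviton ($s=2$), we will show that
\begin{equation}
\boxed{\;\Delta E=c_{s}\,\frac{\kappa}{2\pi}\ln\frac{r_{t}}{\epsilon}+O(\kappa),\qquad c_{0}=\frac{17}{120},\quad c_{1}=-\frac{13}{120},\quad c_{2}=-\frac{643}{120}.\;}
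\label{main}
\end{equation}
For the pair of transverse-traceless (TT) operators of Ref.~\cite{G} we will find
\begin{equation}
\Delta E=\frac{61}{128}\,\frac{\kappa}{2\pi}\ln^{2}\frac{r_{t}}{\epsilon}+O\left(\kappa\ln\frac{r_{t}}{\epsilon}\right).
\label{mainTT}
\end{equation}
We will also show that the restriction to equal $\epsilon$ cannot be dropped.

In section \ref{s2} we express the determinants through a radial density, and in section \ref{s3} we expand this density with a uniform error. In section \ref{s4} we renormalize and compare the two objects. Section \ref{s5} contains the conclusions. Two technical steps are placed in the appendices.

\section{Reducing the one loop energy to a radial density}
\label{s2}

We set $r_{t}=1$ and rescale time so that $\kappa=1$. Energies are restored by a factor $\kappa$. A prime denotes $d/dx$, and $L=\ln(1/\epsilon)$. The letters $C,c$ denote positive constants independent of $\epsilon$, of the position and of the mode.

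The ZPE of a bosonic channel, half the sum of its frequencies, is formally
\begin{equation}
E=\frac{1}{4\pi}\int_{-\infty}^{\infty}d\omega\sum_{l\geq l_{0}}(2l+1)\ln\det P,
\label{E}
\end{equation}
where
\begin{equation}
P=-\frac{d^{2}}{dx^{2}}+\frac{\omega^{2}}{N^{2}}+\frac{l(l+1)}{r^{2}}+V,\qquad V=\frac{f''}{f}+\frac{u}{r^{2}}.
\end{equation}
The \textit{spin channels} have
\begin{equation}
f=N^{1/2}r^{1-s},\qquad u=-s(s-1),\qquad l_{0}=s.
\label{spin}
\end{equation}
These are the Regge-Wheeler equations of a general static spherical metric. For $s=2$ the matter is not excited, as for the axial modes of a fluid~\cite{BNV}. The \textit{TT channels} of Ref.~\cite{G} have $f=1$ and $u=r^{2}m_{i}^{2}$. Inserting the shape function $b=r(1-r'^{2})$ in the effective masses given there, we get
\begin{equation}
r^{2}m_{1}^{2}=6r'^{2}-3rr'',\qquad r^{2}m_{2}^{2}=2+4r'^{2}-rr''.
\label{TT}
\end{equation}
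For these we exclude possible unstable modes by fixing any $l_{0}$ such that $l_{0}(l_{0}+1)+u\geq c$. This is possible because $u$ is bounded, and Eq.~(\ref{mainTT}) does not depend on the choice. With $\nu=l+\frac12$ we then have in all channels
\begin{equation}
l(l+1)+u\geq c\nu^{2},
\label{pos}
\end{equation}
except for the scalar mode $l=0$, where the left side vanishes.

To regularize we will also need $P+m^{2}$. Define a coordinate $z$, which ranges over the whole real line, and rescaled momenta by
\begin{equation}
dz=\frac{dx}{Nr},\qquad\varpi=\omega r,\quad k=\nu N,\quad\hat{m}=mNr,\qquad\Omega^{2}=\varpi^{2}+k^{2}+\hat{m}^{2}.
\end{equation}
A dot denotes $d/dz$. The function $\sqrt{Nr}\,\psi$ is annihilated by $P+m^{2}$ when
\begin{equation}
\ddot{\psi}=(\Omega^{2}+v)\psi,\qquad v=\frac{\ddot{h}}{h}+N^{2}\left(u-\frac14\right),\qquad h=\frac{f}{\sqrt{Nr}}.
\label{ode}
\end{equation}
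Let $\psi_{\pm}$ be the positive solutions that are recessive at $z\rightarrow\pm\infty$, with unit Wronskian. We put
\begin{equation}
\mathcal{G}=\psi_{+}\psi_{-},\qquad p_{\pm}=\mp\frac{\dot{\psi}_{\pm}}{\psi_{\pm}},\qquad w=\frac{1}{2\mathcal{G}}=\frac{p_{+}+p_{-}}{2}.
\end{equation}

It is known that $w$ is a density for the logarithm of the determinant (see, e.g., Ref.~\cite{KV}). To see this, let $g(x,y)$ be the kernel of $(P+m^{2})^{-1}$, so that $w\,dz=dx/2g(x,x)$. A compactly supported variation at fixed $x$ gives $\delta g(x,x)=-\int g(x,y)^{2}\delta P(y)dy$. The Wronskian relation gives $\int g(x,y)^{2}g(x,x)^{-2}dx=2g(y,y)$. Hence
\begin{equation}
\delta\int w\,dz=\int N^{2}r^{2}\,\mathcal{G}\,\delta P\,dz=\delta\ln\det(P+m^{2}).
\label{var}
\end{equation}

We need one more identity. If two backgrounds coincide for $z\geq z_{1}$, they share $\psi_{+}$ there, and their solutions $\psi_{-}$ differ by a multiple of $\psi_{+}$. Since $2w=\frac{d}{dz}\ln(\psi_{-}/\psi_{+})$,
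\begin{equation}
\int_{z_{1}}^{\infty}(w_{1}-w_{2})\,dz=\frac12\ln\frac{w_{1}(z_{1})}{w_{2}(z_{1})},
\label{tail}
\end{equation}
and the integrand does not change sign. The same formula holds for a common left half-line.

\section{W.K.B. expansion with a uniform error}
\label{s3}

The derivative $d/dz$ is comparable to $d/d\xi$ in the layer, to $|x|\,d/dx$ for $\epsilon<|x|<1$, and to $r\,d/dr$ near infinity and near the center. Therefore $N$, $u$, $v$ and all $z$-derivatives of $\ln N$, $\ln r$, $\ln h$, $u$, $v$ are bounded on the whole line, \textit{uniformly in} $\epsilon$. This is the reason for using $z$.

The diagonal Green function obeys the variational principle
\begin{equation}
\frac{h^{2}(z)}{\mathcal{G}(z)}=\inf_{\phi(z)=1}\int h^{2}\left(\dot{\phi}^{2}+Y\phi^{2}\right)d\tilde{z},\qquad Y=\varpi^{2}+\hat{m}^{2}+N^{2}\left[l(l+1)+u\right]\geq0,
\label{inf}
\end{equation}
where $\phi$ has compact support. A trial function supported in $[z-1,z+1]$ gives an upper bound, and restricting the integral to that interval gives a lower bound:
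\begin{equation}
c\min(\varpi^{2},1)\leq w\leq C(1+\Omega).
\label{crude}
\end{equation}
Since $Y\geq0$, the functions $\psi_{\pm}/h$ are monotone, so $p_{\pm}\geq\mp\dot{h}/h$. Thus $-C\leq p_{\pm}\leq C(1+\Omega)$.

Now solve the Riccati equation $\dot{p}_{-}+p_{-}^{2}=\Omega^{2}+v$ by a series $\Omega+\ldots$ whose terms are homogeneous in $(\varpi,k,\hat{m})$. Let $\bar{p}$ be the sum of the terms of degrees $1,0,\ldots,-4$. Then
\begin{equation}
\frac{d}{dz}(p_{-}-\bar{p})+(p_{-}+\bar{p})(p_{-}-\bar{p})=O(\Omega^{-4}).
\end{equation}
For large $\Omega(z)$ we have $p_{-}+\bar{p}\geq c\,\Omega(z)$ on $[z-1,z]$, and $p_{-}-\bar{p}=O(\Omega)$ at $z-1$. Integrating over this interval gives $p_{-}-\bar{p}=O(\Omega^{-5})$ at $z$. The same argument applies to $p_{+}$, whose terms of even degree have the opposite sign. We conclude that $F=w$ satisfies, uniformly in $\epsilon$ and $z$,
\begin{equation}
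F=F_{as}+O(\Omega^{-5})\qquad(\Omega\rightarrow\infty).
\label{wkb}
\end{equation}
Here $F_{as}$ is a finite combination of monomials $\varpi^{2a_{1}}k^{2a_{2}}\hat{m}^{2a_{3}}\Omega^{-a_{4}}$ of degrees $1,-1,-3$. Its coefficients are bounded local polynomials in $v$ and in the derivatives of $\ln N$, $\ln r$, $v$. An expansion of the same form holds for $F=\mathcal{G}\mathcal{D}$, whenever $\mathcal{D}$ is a combination of $\varpi^{2}$, $k^{2}$ and $1$ with bounded coefficients.

\section{Regularization and renormalization of the one loop energy}
\label{s4}

We use covariant Pauli-Villars regulators. Their masses $M_{j}$ are fixed multiples of a scale $m_{\ast}$ and their weights are $\eta_{j}$, with $M_{0}=0$, $\eta_{0}=1$ and $\sum_{j}\eta_{j}M_{j}^{2a}=0$ for $a=0,1,2$. Let $\langle F\rangle$ be obtained from
\begin{equation}
\frac{1}{4\pi}\int d\omega\sum_{l\geq l_{0}}2\nu\sum_{j}\eta_{j}F|_{m=M_{j}}
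\end{equation}
by expanding at large $m_{\ast}$, discarding powers of $m_{\ast}$ as zeta function regularization does, and replacing $\ln m_{\ast}$ by $\ln\mu$.

Following the usual strategy for mode sums~\cite{AHS}, we add and subtract the W.K.B. terms. Let $\chi(\Omega)$ be a smooth cutoff, equal to $0$ for $\Omega\leq1$ and to $1$ for $\Omega\geq2$. By Eq.~(\ref{wkb}), the regulators drop out of the sum of $F-\chi F_{as}$ as $m_{\ast}\rightarrow\infty$. The sum of $\chi F_{as}$ is treated in Appendix \ref{aA}. The exact result is
\begin{equation}
N^{2}r\langle F\rangle=\mathcal{R}+\mathcal{A}-\mathcal{C}\ln(\mu Nr),\qquad\mathcal{R}=\frac{1}{4\pi}\int d\varpi\,N\sum_{l\geq l_{0}}2k\,(F-\chi F_{as})|_{m=0}.
\label{ren}
\end{equation}
The terms $\mathcal{A}$ and $\mathcal{C}$ are local, bounded and linear in the coefficients of $F_{as}$. They change by $O(N^{2})$ if the sum $N\sum_{l}$ is replaced by $\int_{0}^{\infty}dk$. All the nonlocal information is in $\mathcal{R}$.

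The renormalized form of Eq.~(\ref{E}) is $E=\int\rho\,dz$, with $\rho=\langle w\rangle$. Eqs.~(\ref{crude}), (\ref{wkb}) and (\ref{ren}) give
\begin{equation}
|\rho|\leq C\,\frac{1+|\ln(\mu Nr)|}{N^{2}r},
\label{bound}
\end{equation}
so the integral converges at an asymptotic end. If two backgrounds coincide for $z\geq z_{1}$, their local terms cancel there, and Eq.~(\ref{tail}) gives
\begin{equation}
\int_{z_{1}}^{\infty}(\rho_{1}-\rho_{2})\,dz=\frac{1}{8\pi}\int d\omega\sum_{l\geq l_{0}}2\nu\,\ln\frac{w_{1}(z_{1})}{w_{2}(z_{1})}\bigg|_{m=0}.
\label{tailE}
\end{equation}
The logarithm is $O(\Omega^{-6})$ at large $\Omega$ and $O(1+|\ln|\varpi||)$ at bounded $\Omega$. The right side therefore converges absolutely. It is bounded uniformly in $\epsilon$ if $N$ and $r$ are of order one at $z_{1}$.

At a regular center the radial density is singular, even in flat space. In the ball $r<1/2$ we therefore integrate $\rho-\rho_{dS}$, where $\rho_{dS}$ belongs to the pure de Sitter static patch. This converges by Eq.~(\ref{tailE}). We then add the ZPE of the same ball in pure de Sitter space, which has the form $C_{0}+C_{1}\ln\mu$ and does not depend on the layer. The value of $C_{0}$ will never be needed.

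The dependence on $\mu$, including $C_{1}$, is fixed by the standard heat kernel coefficients~\cite{Vas}. The operators $P$ with all $l\geq0$ are the partial waves of $-\Box+U$ in four dimensions. Each omitted wave $l<l_{0}$ is a field in the $(t,x)$ plane with potential $U_{l}$. The potentials are
\begin{equation}
U=V-\frac{(N^{1/2}r)''}{N^{1/2}r},\qquad U_{l}=\frac{l(l+1)}{r^{2}}+V-\frac{(N^{1/2})''}{N^{1/2}}.
\end{equation}
Thus
\begin{equation}
\mu\frac{dE}{d\mu}=-B,\qquad B=\int\mathcal{B}\,dx,
\label{RG}
\end{equation}
where, up to a total derivative,
\begin{equation}
\mathcal{B}=\frac{N}{4\pi}\left\{r^{2}\left[\frac{R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}-R_{\alpha\beta}R^{\alpha\beta}}{180}+\frac12\left(U-\frac{R}{6}\right)^{2}\right]+\sum_{l<l_{0}}(2l+1)\left(U_{l}+\frac{N''}{3N}\right)\right\}.
\label{B}
\end{equation}
Centrifugal terms $dr/r^{2}$ are integrated at a center by their finite part, as in the zeta function method. We check this rule below in the one case where it affects the result.

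\subsection{Layers of different size}

For $\mu=1/\epsilon$, integration of Eq.~(\ref{bound}) gives $E=O(\epsilon^{-2})$, the central ball contributing only $O(L)$. In the layer the dominant sectional curvature is $-N''/N$, so that $\epsilon^{2}B$ has a limit $B_{n}$. For the spin channels Eq.~(\ref{B}) gives
\begin{equation}
B_{n}=\frac{1}{4\pi}\left(\frac{1}{90}+\frac{1}{18}\right)\int\frac{1}{n}\left(\frac{d^{2}n}{d\xi^{2}}\right)^{2}d\xi>0.
\end{equation}
For the TT channels the term with $1/18$ is replaced by another convergent integral of a square, so again $B_{n}>0$. Restoring units, either object has
\begin{equation}
E=\frac{\kappa r_{t}^{2}}{\epsilon^{2}}\Big[O(1)-\big(B_{n}+o(1)\big)\ln(\mu\epsilon)\Big],
\label{lead}
\end{equation}
where the error terms do not depend on $\mu$.

Take the same profile but two fixed sizes $\epsilon_{W}\neq\epsilon_{GS}$. The coefficient of $\ln\mu$ in $\Delta E/(\kappa r_{t}^{2})$ then tends to $-B_{n}(\epsilon_{W}^{-2}-\epsilon_{GS}^{-2})\neq0$, and the rest is bounded. Hence there are two fixed values of $\mu$ that give opposite signs of $\Delta E$ for all large masses. In this case the ordering depends on the finite curvature squared couplings, and the ZPE alone cannot decide it. From now on both objects have the same $\epsilon$ and $n$.

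\subsection{Deforming the gravastar into the wormhole}

On the inner side, both metrics (\ref{cores}) have $N=|x|(1-x^{2}/6+O(x^{4}))$. The radius is $r=1+x^{2}/4+O(x^{4})$ for the wormhole and $r=1-x^{2}/2+O(x^{4})$ for the gravastar. The two geometries are therefore close where the energy density is large, and it is useful to interpolate between them.

Let $\theta(x)$ be a smooth step, equal to $0$ for $x\leq-1$ and to $1$ for $x\geq-1/2$. For $\Phi=\ln N,\ \ln r,\ u$ define
\begin{equation}
\Phi_{\lambda}=\Phi^{W}-(1-\lambda)\,\theta\,(\Phi^{W}-\Phi^{GS}),\qquad0\leq\lambda\leq1,
\end{equation}
and compute $f$ from $N_{\lambda}$ and $r_{\lambda}$. All the previous estimates hold uniformly in $\lambda$. The background $\lambda=1$ is the wormhole. The background $\lambda=0$ has wormhole topology, but coincides with the gravastar for $x\geq-1/2$.

We first compare $\lambda=0$ with the gravastar at $\mu=1$. The region $x>-1/4$ contributes $O(1)$ to the difference, by Eq.~(\ref{tailE}). The central ball contributes $O(1)$ for the same reason, and the remaining regions contribute $O(1)$ by Eq.~(\ref{bound}). Eq.~(\ref{RG}) then gives, at $\mu=1/\epsilon$,
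\begin{equation}
E_{\lambda=0}-E^{GS}=-\left(B_{\lambda=0}-B^{GS}\right)L+O(1).
\label{step1}
\end{equation}
The coefficient of $L$ does not depend on $\epsilon$, because the two layers are identical.

Next we vary $\lambda$, writing $\delta=\partial/\partial\lambda$ at fixed $x$. Eqs.~(\ref{var}) and (\ref{ren}) give\footnote{The regulated sums converge absolutely, and their expansion at large $m_{\ast}$ is uniform on compact intervals. Outside an interval containing the support of the variation, the regulators drop out by Eqs.~(\ref{tail}) and (\ref{wkb}).}
\begin{equation}
\frac{dE_{\lambda}}{d\lambda}=\int N^{2}\langle\mathcal{G}\mathcal{D}\rangle\,dz=\int\left[j_{0}-j_{1}\ln(\mu Nr)\right]dz.
\label{dE}
\end{equation}
The integral extends over $-1\leq x\leq\epsilon$. We have put $j_{0}=(\mathcal{R}+\mathcal{A})/r$, $j_{1}=\mathcal{C}/r$ and
\begin{equation}
\mathcal{D}=r^{2}\delta P=-2\varpi^{2}\frac{\delta\ln N}{N^{2}}-2k^{2}\frac{\delta\ln r}{N^{2}}+\frac12\delta\ln r+r^{2}\delta V.
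\end{equation}
In the layer, Eq.~(\ref{layer}) shows that $\delta\ln N$ and $\delta\ln r$ are $O(\epsilon^{2})$ and that $\delta V=O(1)$. For $x\leq-\epsilon$ we have
\begin{equation}
\delta\ln N=O(x^{4}),\qquad\delta\ln r=\tfrac34x^{2}+O(x^{4}),\qquad\delta V=O(1).
\label{deltas}
\end{equation}
The coefficients of $\mathcal{D}$ are thus bounded. In Appendix \ref{aB} we show that $\mathcal{G}\leq C(1+1/k)$, so $\mathcal{R}$ is bounded too. It follows that $j_{0}$ and $j_{1}$ are uniformly bounded. The layer has $z$-length $O(1)$, and at $\mu=1/\epsilon$ it contributes only $O(1)$ to Eq.~(\ref{dE}), whatever its profile. The zone $-1/2<x<-\epsilon$ has $z$-length $L+O(1)$.

Consider this zone for the spin channels. From Eqs.~(\ref{spin}) and (\ref{deltas}),
\begin{equation}
\delta V=(\delta\ln f)''+2(\ln f)'(\delta\ln f)'+O(x^{2})=3(1-s)+O(x^{2}),
\end{equation}
and so
\begin{equation}
\mathcal{D}=\mathcal{D}_{R}+O\big(x^{2}(1+\Omega^{2})\big),\qquad\mathcal{D}_{R}=-\tfrac32k^{2}+3(1-s).
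\end{equation}
Far from both ends of the zone, Eq.~(\ref{ode}) approaches the Rindler equation. With $\tau=\tilde{z}-z$ and the momenta evaluated at $z$, this equation and its diagonal Green function are
\begin{equation}
\ddot{\psi}=\left(\varpi^{2}+q^{2}e^{-2\tau}\right)\psi,\qquad\mathcal{G}_{R}=I_{|\varpi|}(q)K_{|\varpi|}(q),\qquad q^{2}=k^{2}+\hat{m}^{2}.
\label{rind}
\end{equation}
Let $j_{R}$ be the value of $j_{0}$ computed from $\mathcal{G}_{R}\mathcal{D}_{R}$ with continuous $k$. In Appendix \ref{aB} we prove that
\begin{equation}
|j_{0}-j_{R}|\leq\frac{C}{(1+D)^{2}},\qquad D=\min\left(\ln\frac{|x|}{\epsilon},\ \ln\frac{1}{|x|}\right),\qquad j_{R}=\frac{30s-19}{240\pi},
\label{rate}
\end{equation}
and that the Rindler value of $j_{1}$ is zero. The error is integrable in $z$, so
\begin{equation}
\int j_{0}\,dz=\frac{30s-19}{240\pi}\,L+O(1).
\label{step2}
\end{equation}

The local term $j_{1}$ is independent of $\epsilon$ for $x<-\epsilon$, and is $O(x^{2})$ there. At $\mu=1/\epsilon$ we therefore get
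\begin{equation}
\int j_{1}\ln(\mu Nr)\,dz=L\int_{x<0}j_{1}|_{\epsilon=0}\,dz+O(1)=L\,\frac{d\bar{B}_{\lambda}}{d\lambda}+O(1),\qquad\bar{B}=\int_{x<0}\mathcal{B}|_{\epsilon=0}\,dx.
\label{step3}
\end{equation}
To justify the second equality, note that by Eq.~(\ref{RG}) $j_{1}dz$ is the Euler-Lagrange variation of $\mathcal{B}\,dx$ with respect to $(N,r,V)$. We must only check the boundary terms at $x\rightarrow0^{-}$. The curvatures, $U$ and $U_{l}$ are smooth and even in $x$ there, and $N\simeq|x|$. Each boundary term is then bounded by a multiple of $|\delta\Phi|+|x\,\delta\Phi'|$, with $\Phi=\ln N$ or $\ln r$. By Eq.~(\ref{deltas}) it vanishes.

\subsection{Comparing the two energies}

We insert Eqs.~(\ref{step2}) and (\ref{step3}) in Eq.~(\ref{dE}), integrate over $\lambda$ and add Eq.~(\ref{step1}). Since $B_{\lambda=0}-B^{GS}=\bar{B}_{\lambda=0}-\bar{B}^{GS}$, the auxiliary background cancels:
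\begin{equation}
\Delta E=\frac{L}{2\pi}\left[\frac{30s-19}{120}-2\pi\bar{B}^{W}+2\pi\bar{B}^{GS}\right]+O(1).
\label{sum}
\end{equation}

On the Schwarzschild side, $N|dx|=2|dr|$ and $N''/N=-1/r^{3}$. The squared Riemann tensor is $12/r^{6}$, and the potentials are $U=-s^{2}/r^{3}$ and $U_{l}=l(l+1)/r^{2}+(1-s^{2})/r^{3}$. Hence
\begin{equation}
2\pi\bar{B}^{W}=\frac{1}{45}+\frac{s^{4}}{6}+\sum_{l<s}(2l+1)\left[l(l+1)+\frac{1-s^{2}}{2}-\frac16\right]=\frac{1}{45}+\frac{s^{2}(s^{2}-1)}{6}.
\end{equation}
In the de Sitter core, $N\,dx=dr$, $N''/N=-1$ and $R=12$. The squared Riemann and Ricci tensors are $24$ and $36$. For $s=0$ we have $U=0$, while for $s=1,2$ we have $U=2$ and $U_{l}=l(l+1)/r^{2}$. Hence\footnote{The finite part enters only for $s=2$, $l=1$. As a check, the partial wave $l$ of $-\Box+2$ on the unit four-sphere has eigenvalues $(a+1)(a+2)$, $a\geq l$, with multiplicity $a-l+1$. In terms of the Hurwitz function, its zeta function at the origin is $\zeta_{H}(-1,\nu)-\nu\zeta_{H}(0,\nu)+\frac18=\frac16+\frac12l(l+1)$. This is the bracket in Eq.~(\ref{BdS}).}
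\begin{equation}
2\pi\bar{B}^{GS}=-\frac{1}{90}+\frac{(U-2)^{2}}{12}-\sum_{l<s}(2l+1)\left[\frac16+\frac{l(l+1)}{2}\right].
\label{BdS}
\end{equation}
Collecting the terms, we find
\begin{equation}
\begin{array}{c|ccc|c}
s & \ (30s-19)/120\ & \ 2\pi\bar{B}^{W}\ & \ 2\pi\bar{B}^{GS}\ & c_{s}\\ \hline
0 & -19/120 & 1/45 & 29/90 & 17/120\\
1 & 11/120 & 1/45 & -8/45 & -13/120\\
2 & 41/120 & 91/45 & -331/90 & \ -643/120
\end{array}
\end{equation}
This is Eq.~(\ref{main}) for $\mu\epsilon=1$. Because $\int j_{1}dz=O(1)$, the difference $B^{W}-B^{GS}$ is bounded, and the result holds for every fixed $\mu\epsilon$.

The result also survives any finite counterterm quadratic in the curvature. In the layer such a term is $O(\epsilon^{-4})$ and differs between the two objects by $O(\epsilon^{-2})$, while $\int Nr^{2}dx=O(\epsilon^{2})$. Outside the layer its integral is bounded. Thus, with the Newton and cosmological constants at their physical values, $c_{s}$ is scheme independent.

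The numbers can be checked against known results. Twice the de Sitter entries for $s=1,2$ are $-16/45$ and $-331/45$, the bulk logarithmic coefficients of the photon~\cite{Dow} and of the graviton~\cite{ADLS}. A second check is heuristic and is not used in the derivation. At distances much larger than $\epsilon$, the layer resembles the tip of a cone of infinite angle. Fursaev's covariant Maxwell coefficients~\cite{F2}, which include the ghosts, then predict $4\cdot\frac{11}{240}-4\cdot\frac{1}{10}=-\frac{13}{60}$ for the two polarizations. This equals $2c_{1}$.

We turn to the TT channels. Eqs.~(\ref{step1}) and (\ref{dE}) still hold, with $j_{0}$ and $j_{1}$ bounded. Now, however, $j_{1}=j_{\ast}+O(x^{2})$ for $x<-\epsilon$, with a constant $j_{\ast}$ that need not vanish. At $\mu=1/\epsilon$ this gives
\begin{equation}
\frac{dE_{\lambda}}{d\lambda}=-\frac12j_{\ast}L^{2}+O(L),\qquad\frac{dB_{\lambda}}{d\lambda}=j_{\ast}L+O(1),
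\end{equation}
and therefore
\begin{equation}
\Delta E=-\frac{L}{2}\left(B^{W}-B^{GS}\right)+O(L).
\label{TTsum}
\end{equation}
In both backgrounds $U=1/(4x^{2})+O(1)$. At small $|x|$, Eq.~(\ref{TT}) shows that the wormhole value of $m_{i}^{2}$ minus the gravastar value is $\Delta m_{1}^{2}=-9/2$ or $\Delta m_{2}^{2}=-3/2$. Moreover $\Delta U=\Delta m_{i}^{2}-3$, $\Delta R=-12$ and $\Delta(r^{2})\simeq3x^{2}/2$. The omitted waves contribute $O(|x|)$ to the difference of the densities (\ref{B}), so that
\begin{equation}
\mathcal{B}^{W}-\mathcal{B}^{GS}=\frac{1}{4\pi|x|}\left[\frac{3}{64}+\frac{\Delta m_{i}^{2}-1}{4}\right]+O(|x|).
\end{equation}
The bracket is $-85/64$ for $i=1$ and $-37/64$ for $i=2$, and the layer adds $O(1)$ to the integral. The two channels together have $B^{W}-B^{GS}=-61L/(128\pi)+O(1)$. Substitution in Eq.~(\ref{TTsum}) proves Eq.~(\ref{mainTT}). A change of $\mu\epsilon$ affects only the term $O(L)$.

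\subsection{Two gravastars against a wormhole and a closed universe}

A wormhole has two asymptotic ends and a gravastar has one. A comparison with the same ends on both sides can be made exactly, for any mass. Take a gravastar for which $N$ and $r$ are even in $x$ near $x=0$. Doubling its outer half gives a smooth wormhole. Doubling its inner half gives a smooth closed universe, whose ZPE we call $E^{C}$.

Let $p_{\pm}$ be the massless gravastar quantities at $x=0$. At that point $w=p_{+}$ in the wormhole and $w=p_{-}$ in the closed universe. Applying Eq.~(\ref{tailE}) to each half, we obtain
\begin{equation}
2E^{GS}-E^{W}-E^{C}=\frac{1}{4\pi}\int d\omega\sum_{l\geq l_{0}}(2l+1)\ln\left[1+\frac{(p_{+}-p_{-})^{2}}{4p_{+}p_{-}}\right]>0.
\label{exact}
\end{equation}
The inequality is strict because $p_{+}$ and $p_{-}$ are different analytic functions of $\omega^{2}$: the inner half has discrete spectrum, while the outer half has continuous spectrum. The constant $C_{0}$, the scale $\mu$, all local counterterms and the classical actions cancel identically. Eq.~(\ref{exact}) holds in all our channels. It is a curved space version of the reflection positivity arguments of Kenneth and Klich~\cite{KK} and Bachas~\cite{Bac}; a related inequality for conformal boundaries appears in Ref.~\cite{DKPW}.

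\section{Conclusions}
\label{s5}

We have replaced the comparison of two local W.K.B. densities by a comparison of total renormalized energies, for objects whose surface lies close to the Schwarzschild radius. The dependence on the relative position of the two surfaces, on which the criterion of Ref.~\cite{G} rests, belongs to the term (\ref{lead}). Its sign can be changed by renormalization.

When the layers match, that term cancels and the leading remainder is universal. For all sufficiently large masses, the wormhole has the lower photon and axial graviton ZPE, and the gravastar has the lower minimally coupled scalar ZPE. The TT operators of Ref.~\cite{G} favor the gravastar. Their squared logarithm comes from the potential $U\simeq1/(4x^{2})$, which appears because they contain no gradient of the lapse. The gauge invariant Regge-Wheeler operator has no such term and gives the opposite ordering.

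The backgrounds have been prescribed, and the matter supporting the layer has not been quantized. Polar gravitons couple to that matter and are not covered by Eq.~(\ref{main}). Our results order the vacuum energies of static configurations and do not give a rate for the transition between them.

\appendix

\section{Summing the W.K.B. terms}
\label{aA}

Let $\phi$ be one of the monomials in $F_{as}$, and define
\begin{equation}
\Psi(k)=\int d\varpi\sum_{j}\eta_{j}(\chi\phi)(\varpi,k,M_{j}Nr).
\end{equation}
This function is smooth and even. By the Pauli-Villars conditions it is $O(k^{-4})$ at infinity. We apply the midpoint Euler-Maclaurin formula to the sum over $l\geq0$, and Taylor's formula to the finitely many terms $l<l_{0}$. This gives
\begin{equation}
N\sum_{l\geq l_{0}}2k\Psi(k)=\int_{0}^{\infty}2k\Psi\,dk+e_{1}N^{2}\Psi(0)+e_{2}N^{4}\partial_{k}^{2}\Psi(0)+\mathcal{E},
\label{EM}
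\end{equation}
where $e_{1}$ and $e_{2}$ depend only on $l_{0}$, and
\begin{equation}
|\mathcal{E}|\leq CN^{6}\left(\sup|\partial_{k}^{4}\Psi|+\int_{0}^{\infty}|\partial_{k}^{6}(k\Psi)|\,dk\right).
\end{equation}
Since $\phi$ has degree at most one, each $j$ gives a convergent contribution to $\mathcal{E}$, and those with $j\neq0$ vanish as $m_{\ast}\rightarrow\infty$. Hence $\mathcal{E}$ has a finite limit, which is $O(N^{6})$.

The other three terms of Eq.~(\ref{EM}) contain integrals of homogeneous functions, modified by $\chi$ only in the massless term. Rescale the integration variables by $m_{\ast}Nr$. Each integral then equals a constant plus a multiple of $(m_{\ast}Nr)^{d}$, where $d$ is its overall degree. For $d=0$ the power is replaced by $\ln(m_{\ast}Nr)$. Discarding the powers gives Eq.~(\ref{ren}). The first term of Eq.~(\ref{EM}) is the continuum value, and the others change $\mathcal{A}$ and $\mathcal{C}$ by $O(N^{2})$.

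\section{The Green function near the Schwarzschild radius}
\label{aB}

\subsection{Bounding the soft modes}

We show that $\mathcal{G}\leq C(1+1/k)$ for $-1\leq x\leq\epsilon$ in the interpolating backgrounds. In the TT channels, Eq.~(\ref{pos}) gives $P\geq-d^{2}/dx^{2}+c\nu^{2}/r^{2}$. Restricting the variational principle for $g(x,x)$ to a unit interval in $x$ gives $g(x,x)\leq C/\nu$, that is, $\mathcal{G}\leq C/k$.

In the spin channels $h=r^{1/2-s}$ is of order one at bounded $x$. Suppose that Eq.~(\ref{pos}) holds. Since $N$ grows exponentially to the left of the layer, there is a unit $z$-interval with $Y\geq c$ within a distance $T=C+\max(0,-\ln k)$ of the given point. The Cauchy-Schwarz inequality in Eq.~(\ref{inf}) then gives $\mathcal{G}\leq C(1+T)$. For the scalar mode $l=0$ we drop $Y$ altogether. Because the left end is asymptotically flat, we get $\mathcal{G}\leq h^{2}\int_{-\infty}^{z}h^{-2}d\tilde{z}\leq C(1+|\ln N|)$, with $N=2k$.

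\subsection{Rate of convergence to the Rindler limit}

We prove the estimate in Eq.~(\ref{rate}) for the spin channels. Since $j_{0}$ is bounded, we may assume that $D$ is large. Note that $N\leq Ce^{-D}$. The coefficients of $F_{as}$, and hence $\mathcal{A}$ and $\mathcal{C}$, differ from their Rindler values by $O(N^{2})$. It remains to treat $\mathcal{R}$, in which $m=0$.

The modes with $\Omega>D$ contribute $O(D^{-2})$ in both problems, by Eq.~(\ref{wkb}). The modes with $\Omega\leq D$ and $\nu\leq N^{-1/2}$ contribute at most $N^{1/2}$ times a power of $D$. This follows from the bound just proved and from $\mathcal{G}_{R}\leq I_{0}(k)K_{0}(k)\leq C(1+|\ln k|)$.

For the remaining modes, consider the window $|\tau|\leq T=D/2$. It lies inside the zone, and on it
\begin{equation}
N(z+\tau)=N(z)e^{-\tau}\left(1+O(e^{-D})\right),\qquad r,h=1+O(e^{-D}),\qquad l(l+1)+u=\nu^{2}\left(1+O(e^{-D})\right).
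\end{equation}
On the window, the quadratic form (\ref{inf}) thus equals the Rindler form up to a factor $1+O(e^{-D})$. Up to this factor, both $1/\mathcal{G}$ and $1/\mathcal{G}_{R}$ lie between the minima of the Rindler form with free and with vanishing values at $\tau=\pm T$.

On each half of the window these two minima differ by $1/[y(T)\dot{y}(T)]$, as the Wronskian relation shows. Here $y$ solves Eq.~(\ref{rind}) as a function of $|\tau|$, with $y(0)=0$ and $\dot{y}(0)=1$. The potential is at least $k^{2}/e^{2}$ for $|\tau|\leq1$, and at least $\varpi^{2}$ everywhere. Comparison with constant potentials gives
\begin{equation}
y(T)\dot{y}(T)\geq\cosh^{2}(k/e)\,\frac{\sinh\left((D-2)|\varpi|\right)}{2|\varpi|}.
\end{equation}
Consequently
\begin{equation}
|\mathcal{G}-\mathcal{G}_{R}|\leq Ce^{-D}\mathcal{G}+\frac{C\,\mathcal{G}\,\mathcal{G}_{R}\,|\varpi|}{\cosh^{2}(k/e)\sinh\left((D-2)|\varpi|\right)}.
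\end{equation}
We multiply by $|\mathcal{D}_{R}|\leq C(1+k^{2})$ and sum over $\Omega\leq D$. The first term is exponentially small in $D$, and so is the contribution of $\mathcal{D}-\mathcal{D}_{R}$. In the second term the sum over $k$ is bounded and the integral over $\varpi$ is $O(D^{-2})$.

Finally, we replace the sum over $k$, of mesh $N$, by an integral. Since $\mathcal{G}_{R}$ is monotone in $k$ and logarithmically bounded, and $\chi F_{as}$ is smooth, the error is at most $N^{1/2}$ times a power of $D$. This proves the estimate.

\subsection{Evaluating the Rindler integrals}

We have $j_{R}=-\frac32\mathcal{I}_{1}+3(1-s)\mathcal{I}_{0}$, where $\mathcal{I}_{a}$ is the renormalized value of
\begin{equation}
\frac{1}{4\pi}\int_{0}^{\infty}2k^{2a+1}dk\int d\varpi\sum_{j}\eta_{j}I_{|\varpi|}(q_{j})K_{|\varpi|}(q_{j}).
\end{equation}
We use the representations
\begin{equation}
I_{\alpha}(q)K_{\alpha}(q)=\frac12\int_{0}^{\infty}\frac{dy}{y}\,e^{-y-q^{2}/2y}I_{\alpha}(y),\qquad\int_{-\infty}^{\infty}I_{|\varpi|}(y)\,d\varpi=e^{y}-\int_{-\infty}^{\infty}\frac{e^{-y\cosh t}}{\pi^{2}+t^{2}}\,dt,
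\end{equation}
the second of which follows from Schl\"{a}fli's integral. They give the known relation between the Rindler and Minkowski propagators~\cite{CR},
\begin{equation}
\int d\varpi\sum_{j}\eta_{j}I_{|\varpi|}(q_{j})K_{|\varpi|}(q_{j})=-\sum_{j}\eta_{j}\left[\ln q_{j}+\int_{-\infty}^{\infty}\frac{K_{0}\left(2q_{j}\cosh\frac{t}{2}\right)}{\pi^{2}+t^{2}}\,dt\right].
\end{equation}
After integration over $k$, the logarithms give a pure power $m_{\ast}^{2a+2}$, which is discarded. The regulator contributions to the second term vanish exponentially. No $\ln m_{\ast}$ is left, so the Rindler value of $j_{1}$ is zero. For $a=0,1$ the massless term gives
\begin{equation}
\mathcal{I}_{a}=-\frac{1}{8\pi}\int_{-\infty}^{\infty}\frac{dt}{(\pi^{2}+t^{2})\cosh^{2a+2}(t/2)}.
\end{equation}
We split $1/(\pi^{2}+t^{2})$ into partial fractions and shift $t$ by $\pm i\pi$. The integral becomes the constant term in the Laurent series of $(-1/\sinh^{2}y)^{a+1}$. Since $1/\sinh^{2}y=y^{-2}-\frac13+\frac{1}{15}y^{2}+\ldots$, this term is $1/3$ for $a=0$ and $11/45$ for $a=1$. Thus
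\begin{equation}
\mathcal{I}_{0}=-\frac{1}{24\pi},\qquad\mathcal{I}_{1}=-\frac{11}{360\pi},\qquad j_{R}=\frac{11}{240\pi}-\frac{1-s}{8\pi}=\frac{30s-19}{240\pi}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{DS} T. Damour and S. N. Solodukhin, Phys. Rev. D \textbf{76}, 024016 (2007).
\bibitem{MM} P. O. Mazur and E. Mottola, arXiv:gr-qc/0109035; Universe \textbf{9}, 88 (2023).
\bibitem{MM2} P. O. Mazur and E. Mottola, Class. Quantum Grav. \textbf{32}, 215024 (2015).
\bibitem{G} R. Garattini, \textit{Wormholes or Gravastars?}, arXiv:1001.3831.
\bibitem{DGL} A. DeBenedictis, R. Garattini and F. S. N. Lobo, arXiv:0808.0839.
\bibitem{GL} R. Garattini and F. S. N. Lobo, arXiv:1303.5566.
\bibitem{KS} N. R. Khusnutdinov and S. V. Sushkov, Phys. Rev. D \textbf{65}, 084028 (2002).
\bibitem{JJ} S. Jiang and J. Jiang, arXiv:2603.01003.
\bibitem{ABOPT} J. Arrechea, C. Breen, A. Ottewill, L. Pisani and P. Taylor, arXiv:2607.07583.
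\bibitem{F1} D. V. Fursaev, Phys. Rev. D \textbf{51}, R5352 (1995).
\bibitem{F2} D. V. Fursaev, arXiv:1201.1702, Table 1.
\bibitem{Sol} S. N. Solodukhin, Living Rev. Relativ. \textbf{14}, 8 (2011), arXiv:1104.3712.
\bibitem{Sen} A. Sen, JHEP \textbf{04}, 156 (2013), arXiv:1205.0971.
\bibitem{BNV} P. Boonserm, T. Ngampitipan and M. Visser, arXiv:1305.1416.
\bibitem{KV} R. Killip and M. Vi\c{s}an, Ann. of Math. \textbf{190}, 249 (2019).
\bibitem{AHS} P. R. Anderson, W. A. Hiscock and D. A. Samuel, Phys. Rev. D \textbf{51}, 4337 (1995).
\bibitem{Vas} D. V. Vassilevich, Phys. Rep. \textbf{388}, 279 (2003).
\bibitem{Dow} J. S. Dowker, arXiv:1009.3854.
\bibitem{ADLS} D. Anninos, F. Denef, Y. T. A. Law and Z. Sun, arXiv:2009.12464.
\bibitem{KK} O. Kenneth and I. Klich, Phys. Rev. Lett. \textbf{97}, 160401 (2006).
\bibitem{Bac} C. P. Bachas, arXiv:quant-ph/0611082.
\bibitem{DKPW} O. Diatlyk, H. Khanchandani, F. K. Popov and Y. Wang, arXiv:2406.01550.
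\bibitem{CR} P. Candelas and D. J. Raine, J. Math. Phys. \textbf{17}, 2101 (1976).
\end{thebibliography}
\end{document}
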